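# A Fujita–Kato theorem for compressible Navier–Stokes flows with vacuum in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of classical solutions with vacuum to the 3D isentropic Navier–Stokes equations with slip boundary conditions, under one scaling-invariant smallness condition. The velocity is measured in a norm of type $B^{1/2}_{2,\infty}$ and the pressure in weak $L^{3/2}$. The threshold is independent of the data and uniform as $\gamma\downarrow1$, and the friction matrix need not be small. We show that no uniform bound on the density holds in this regime. We also find the exact rate at which the vacuum shrinks.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^3$ be smooth, bounded and simply connected. We study
$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\mathcal Lu+\nabla P=0\quad\text{in }\Omega,\\
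u\cdot n=0,\qquad \operatorname{curl}u\times n=-(Au)_{\rm tan}\quad\text{on }\partial\Omega .
\end{gathered}\tag{1.1}
$$
Here $\dot f=f_t+u\cdot\nabla f$, $\mathcal L=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div}$ and $P=a\rho^\gamma$, with $\mu>0$, $2\mu+3\lambda\ge0$ and $a>0$. The matrix $A$ is smooth, symmetric and positive semidefinite. With these boundary conditions $\mathcal L$ is positive and self-adjoint on $L^2$.

Fix $\Gamma>1$ and let $1<\gamma\le\Gamma$. A constant is **structural** if it depends only on $\Omega,A,\mu,\lambda,\Gamma$. Unless stated otherwise, $c$ and $C$ are structural. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

Let $\bar\rho>0$ be the mean of $\rho_0\ge 0$, and let $\rho^*$ be any upper bound for $\rho_0$. Put
$$
\nu=2\mu+\lambda,\qquad P_0=P(\rho_0),\qquad \bar P=P(\bar\rho),\qquad V=\{v\in H^1:v\cdot n=0\text{ on }\partial\Omega\},
$$
$$
H(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-\bar P}{s^2}\,ds,\qquad E(t)=\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big),\qquad E_0=E(0).
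$$
The total initial energy is $E^{\rm tot}=\int(\frac12\rho_0|u_0|^2+\frac{P_0}{\gamma-1})=E_0+\frac{|\Omega|\bar P}{\gamma-1}$.

Data are **admissible** if $\rho_0,P_0\in W^{2,q}$ for some $q\in(3,6)$, $u_0\in H^2$ satisfies the boundary conditions, and $\mathcal Lu_0+\nabla P_0=\sqrt{\rho_0}\,g_0$ with $g_0\in L^2$. A **classical solution** on $[0,T]$ satisfies, for all $t_1>0$,
$$
\begin{gathered}
\rho,P\in C([0,T];W^{2,q}),\qquad u\in C([0,T];H^2)\cap L^\infty(t_1,T;W^{3,q}),\\
u_t\in L^\infty(t_1,T;H^2)\cap H^1(t_1,T;H^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gathered}
$$

### 1.2. Known results

Global existence with vacuum for (1.1) is known under the following conditions.

* **Cai–Li [1]:** $\|u_0\|_{H^s}\le M$ for some $s>1/2$, and $E_0\le\varepsilon(a,\gamma,\rho^*,s,M)$.
* **Xu–Zhang [2]:** $\|\nabla u_0\|_2\le M$, $\|A\|_{W^{1,6}}$ is small, and $\frac12\int\rho_0|u_0|^2+(\gamma-1)E^{\rm tot}\le\varepsilon(a,\rho^*,M,E^{\rm tot})$.
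* **Xu–Zhong [3]** (October 2026; strong solutions, $A=0$): $\nabla u_0$ and the deviation of $P_0$ from its mean are small in $L^2$, in terms of $\gamma,\bar\rho,\rho^*$.

These papers also prove exponential decay, and exponential growth of $\nabla\rho$ when there is vacuum. The decay rate in [2] is $\eta_0\bar\rho^\gamma$, where $\eta_0$ depends on $\rho^*$ and $\rho^*/\bar\rho$.

In $\mathbb R^3$, Wen [4] found the scaling-invariant condition (with $a=1$)
$$
(\rho^*)^3E^{\rm tot}\big(\|\nabla u_0\|_2^2+\|P_0\|_2^2\big)\big[1+(\rho^*)^{3+\gamma}(E^{\rm tot})^2\big]\le\varepsilon; \tag{1.2}
$$
see [5] for variants. Remark 1.1 of [3] asks whether such a condition, with a threshold independent of all the data, suffices in a bounded domain.

All these conditions involve more than half a derivative of $u_0$. At critical regularity, Danchin [6] treats $u_0\in\dot B^{1/2}_{2,1}$ with density near a positive constant. Wang–Wu–Xu [7] treat the pressureless system without vacuum in the same space. Smallness in $\dot B^{1/2}_{2,\infty}$ suffices for inhomogeneous *incompressible* flow [8], where the density is automatically bounded.

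### 1.3. Results

Define
$$
K(r)=\inf_{w\in V}\Big\{\big\|\sqrt{\rho_0/\rho^*}\,(u_0-w)\big\|_2+r\|\nabla w\|_2\Big\},\qquad [u_0]=\sup_{r>0}r^{-1/2}K(r).
$$
Thus $[u_0]$ is bounded by the norm of $(L^2,V)_{1/2,\infty}$, which is $B^{1/2}_{2,\infty}$ adapted to the boundary condition. Set
$$
\mathcal N=\rho^*[u_0]+\rho^*\big\|(P_0-2\bar P)_+\big\|_{L^{3/2,\infty}}+(\rho^*)^{3/2}\bar P^{1/2}E_0 .
$$
Each term is invariant under both scalings of the equations:
$$
(\rho,u,P)\mapsto(k^{-1}\rho,\,ku,\,kP)(kt,x),\qquad (\rho,u,P)\mapsto(\rho,\,ku,\,k^2P)(k^2t,kx). \tag{1.3}
$$
The first changes only the constant $a$. The second also dilates the domain.

**Theorem 1.** There is a structural $\varepsilon_0>0$ such that admissible data with $\mathcal N\le\varepsilon_0$ generate a unique global classical solution. With $\vartheta=\min\{t,\rho^*,1/\bar P\}$, it satisfies
$$
\|P(t)\|_\infty\le C/\vartheta,\qquad \rho^*\|u(t)\|_{H^1}\le C(\rho^*/\vartheta)^{1/4}.
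$$

**Corollary 2.** Each of the following implies $\mathcal N\le\varepsilon_0/4$. Only the non-structural dependence of the thresholds is shown.

(a) $(\rho^*)^3E_0\big(\|\nabla u_0\|_2^2+\|P_0\|_2^2\big)\le\varepsilon_1$.

(b) $E_0+\|\mathcal L^{1/4}u_0\|_2\le\varepsilon_2(a,\rho^*)$.

(c) $\|u_0\|_{H^s}\le M$ with $\frac12<s\le1$, and $E_0\le\varepsilon_3(a,\rho^*,s,M)$. In this case $\rho\le2\rho^*$ for all time.

Part (a) answers the question in [3], with $E_0$ in place of $E^{\rm tot}$ and without the bracket in (1.2). Part (b) is the Fujita–Kato endpoint $s=1/2$.

Part (c) contains the smallness conditions of [1–3]. For [3], the hypothesis makes $E_0$ small by the equivalence $\int H\asymp\|P-|\Omega|^{-1}\int P\|_2^2$ proved there. For [2], the hypothesis makes the kinetic energy and $\|P_0\|_1$ small, so $E_0$ is small by (2.5) below. Hence neither the smallness of $A$ nor the dependence on $E^{\rm tot}$ is needed in [2]. Section 4 also covers the less regular data of [3].

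Theorem 1 allows $E_0$ itself to be large, for fixed $a$ and $\gamma$. Take smooth profiles $\varrho>0$ and $0\ne v\in C_c^\infty$, a small fixed $\epsilon$, and $(\rho_0,u_0)=(k\varrho,\epsilon v/k)$. As $k\to0$ we have $\mathcal N\le\varepsilon_0$ and $E_0\to\infty$.

**Theorem 3.** Let $\beta=\bar P/\nu$. There is a structural $c_0>0$ such that, with $\alpha=c_0\bar P/(1+\bar\rho\bar P)$, the solutions of Theorem 1 satisfy the following.

(i) For $t\ge1$,
$$\|\rho-\bar\rho\|_2+\|u\|_{W^{1,6}}+\|\sqrt\rho\,\dot u\|_2\le C(a,\rho^*,\bar\rho)\,e^{-\alpha t}.$$

(ii) The limit $v_\infty=\lim_{t\to\infty}e^{\beta t}|\{\rho(t)=0\}|$ exists and is finite. It is positive exactly when $|\{\rho_0=0\}|>0$. For $\beta/\alpha<r<\infty$,
$$\lim_{t\to\infty}e^{\beta t/r}\|\rho(t)-\bar\rho\|_r=\bar\rho\,v_\infty^{1/r}.$$

(iii) If $\rho_0$ vanishes at some point, then for $3<r\le\infty$,
$$\liminf_{t\to\infty}e^{-(1/3-1/r)\beta t}\|\nabla\rho(t)\|_r>0.$$

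The proofs in [1–3] propagate the bound $\rho\le2\rho^*$. In our regime this bound is false.

**Theorem 4.** Let $\Omega$ be the unit ball, $A=0$ and $\rho_0\equiv1$. There are $u_0^N\in C_c^\infty(\Omega)$ with $\|\mathcal L^{1/4}u_0^N\|_2\to0$ whose global solutions satisfy $\sup_{[0,1]\times\Omega}\rho^N\to\infty$.

We replace the density bound by two scale-invariant estimates: an $L^p$ bound on the density above a fixed level, and $P\le C/t$ for short times. The velocity is controlled by a relative energy in which both $u_0$ and the pressure law are split at the time scale under consideration.

## 2. Preliminaries

Write $\pi=P-\bar P$, $F=\nu\operatorname{div}u-\pi$, $\omega=\operatorname{curl}u$, and
$$
\mathfrak a(v,w)=\int(\nu\operatorname{div}v\operatorname{div}w+\mu\operatorname{curl}v\cdot\operatorname{curl}w)+\mu\int_{\partial\Omega}Av\cdot w .
$$

### 2.1. Quoted facts

We use the standard local theory ([9], [1, Lemma 2.1]). Admissible data generate a unique local classical solution. Its existence time is bounded below in terms of $\|(\rho_0,P_0)\|_{W^{2,q}}$, $\|u_0\|_{H^2}$ and $\|g_0\|_2$.

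We also use the following elliptic estimates [1, Section 2]. For $1<p<\infty$, $v\cdot n=0$ on $\partial\Omega$, and solutions of (1.1),
$$
\|v\|_{W^{1,p}}\le C(\|\operatorname{div}v\|_p+\|\operatorname{curl}v\|_p),\qquad
\|\nabla F\|_p+\|\nabla\omega\|_p\le C(\|\rho\dot u\|_p+\|\nabla u\|_p). \tag{2.1}
$$
If $v$ satisfies both boundary conditions, then
$$
\|v\|_{W^{k+2,p}}\le C(\|\mathcal Lv\|_{W^{k,p}}+\|v\|_p), \tag{2.2}
$$
and, for $p>3$,
$$
\|\nabla v\|_\infty\le C(\|\operatorname{div}v\|_\infty+\|\operatorname{curl}v\|_\infty)\log(e+\|\nabla^2v\|_p)+C\|\nabla v\|_2+C. \tag{2.3}
$$
In particular $\mathfrak a(v,v)\ge c_{\mathfrak a}\|v\|_{H^1}^2$ on $V$.

### 2.2. Energy

The momentum equation reads
$$
\int\rho\dot u\cdot\phi+\mathfrak a(u,\phi)=\int\pi\operatorname{div}\phi\qquad(\phi\in V). \tag{2.4}
$$
It gives $E'+\mathfrak a(u,u)=0$. We will need
$$
\pi^2\le2\gamma\max(P,\bar P)\,H(\rho),\qquad \int H(\rho)\le C\|\pi\|_{5/4}. \tag{2.5}
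$$
For $\rho\ge\bar\rho$, use $ds/s=dP/(\gamma P)$ and the monotonicity of $(P(s)-\bar P)/s$ to get
$$\frac{\pi^2}{2\gamma P}\le\int_{\bar\rho}^\rho(P(s)-\bar P)\frac{ds}s\le H\le\pi\log\frac\rho{\bar\rho}.$$
For $\rho<\bar\rho$, write $H=\int_\rho^{\bar\rho}(1-\rho/s)\,dP(s)$. Since $\frac{P(s)-P(\rho)}{\gamma\bar P}\le1-\frac\rho s\le1$, we get $\pi^2/(2\gamma\bar P)\le H\le|\pi|$. Finally, $\|\log_+(\rho/\bar\rho)\|_5^5\le C\int\rho/\bar\rho=C|\Omega|$, so Hölder's inequality completes (2.5).

### 2.3. A tangential material derivative

The next lemma is a version of Hoff's estimates [10]. Correcting $\dot u$ to a tangent field is an idea of [1]. We use a skew-symmetric correction, which avoids boundary integrals.

Extend $n$ and $A$ smoothly to $\overline\Omega$. With $\dot n=u\cdot\nabla n$, set
$$
W\phi=(\dot n\cdot\phi)n-(n\cdot\phi)\dot n,\qquad \mathcal D\phi=\dot\phi+W\phi,\qquad z=\mathcal Du,\qquad J\phi=(\phi,\nabla\phi).
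$$
Then $W$ is skew and $|z-\dot u|\le C|u|^2$. Differentiating $\phi\cdot n=0$ along the flow shows that $\mathcal D$ preserves tangency to $\partial\Omega$.

**Lemma 2.1.** Let $B=\frac12\mathfrak a(u,u)-\int\pi\operatorname{div}u$. For $t>0$,
$$
B'+\tfrac12\int\rho|z|^2\le C\int\big(|Ju|^3+(P+\bar P)|Ju|^2+\rho|u|^4\big), \tag{2.6}
$$
$$
\tfrac12\frac d{dt}\int\rho|z|^2+\mathfrak a(z,z)\le C\int\big(|Ju|^2+(P+\bar P)|Ju|\big)|Jz|+C\int\rho\big(|u||z|^2+|u|^3|z|\big). \tag{2.7}
$$

*Proof.* Since $\int_{\partial\Omega}Av\cdot w=\int\operatorname{div}((Av\cdot w)n)$, we have $\mathfrak a(v,w)=\int\mathsf M Jv\cdot Jw$ for a smooth matrix $\mathsf M(x)$. Also
$$(J\phi)^{\textstyle\cdot}=J\mathcal D\phi+O(|Ju||J\phi|),\qquad \dot\pi=-\gamma P\operatorname{div}u.$$
The transport formula therefore gives
$$
\begin{aligned}
\tfrac d{dt}\mathfrak a(u,\phi)&=\mathfrak a(z,\phi)+\mathfrak a(u,\mathcal D\phi)+O\Big(\int|Ju|^2|J\phi|\Big),\\
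\tfrac d{dt}\int\pi\operatorname{div}\phi&=\int\pi\operatorname{div}\mathcal D\phi+O\Big(\int(P+\bar P)|Ju||J\phi|\Big),\\
\tfrac d{dt}\int\rho\dot u\cdot\phi&=\int\rho\,\mathcal D\dot u\cdot\phi+\int\rho\dot u\cdot\mathcal D\phi .
\end{aligned}
$$
The first two identities with $\phi=u$, together with (2.4) tested with $z$, give (2.6).

For (2.7), differentiate (2.4) with $\phi=z$ and subtract (2.4) with $\phi=\mathcal Dz$. This is allowed because $\mathcal Dz\in L^2_{\rm loc}(V)$ for a classical solution. Then use $\mathcal D\dot u=\mathcal Dz+O(|u||z|+|u|^3)$ and $\int\rho\,\mathcal Dz\cdot z=\frac12\frac d{dt}\int\rho|z|^2$. ∎

### 2.4. Continuation

**Lemma 2.2.** Let a classical solution exist on $[0,T^*)$ with $T^*<\infty$. Suppose that on $(T^*/2,T^*)$ the quantities $\|\rho\|_\infty$, $\|u\|_{H^1}$ and $\|\sqrt\rho z\|_2$ are bounded, and $z\in L^2H^1$. Then the solution extends past $T^*$.

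*Proof.* Here constants may depend on the solution. By (2.1), $u\in L^\infty W^{1,6}$, $\sqrt\rho\dot u\in L^\infty L^2$ and $\dot u\in L^2H^1$.

For $3<p\le6$ let $g=e+\|\rho\dot u\|_p+\|u\|_{W^{1,p}}$. Then $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le Cg$ and $\|u\|_{W^{2,p}}\le C(g+\|\nabla\rho\|_p)$. Combining $\frac d{dt}\|\nabla\rho\|_p\le C\|\nabla u\|_\infty\|\nabla\rho\|_p+C\|\nabla^2u\|_p$ with (2.3) gives
$$
\tfrac d{dt}\log\log(e+\|\nabla\rho\|_p)\le Cg\log g. \tag{2.8}
$$
With $p=6$ we obtain $\rho,P\in L^\infty W^{1,6}$, $u\in L^\infty H^2\cap L^2W^{2,6}$, and $y:=1+\|u_t\|_{H^1}\in L^2$.

For $r\in\{2,q\}$, the transport equations for $\rho$ and $P$ and (2.2) give
$$
\tfrac d{dt}\|(\rho,P)\|_{W^{2,r}}\le C(1+\|u\|_{W^{2,6}})\|(\rho,P)\|_{W^{2,r}}+C(1+\|\dot u\|_{W^{1,r}}). \tag{2.9}
$$
With $r=2$ we get $\rho,P\in L^\infty H^2$. Hence $\rho_t,P_t\in L^\infty H^1$ and $\|\rho_{tt}\|_2+\|P_{tt}\|_2+\|(u\cdot\nabla u)_t\|_2\le Cy$.

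Differentiate the momentum equation in time and test with $u_{tt}$. The result is $\mathcal G'+\frac12\int\rho|u_{tt}|^2\le Cy^3$, where
$$
\mathcal G=\tfrac12\mathfrak a(u_t,u_t)-\int P_t\operatorname{div}u_t+\int\rho_t\big(\tfrac12|u_t|^2+(u\cdot\nabla u)\cdot u_t\big).
$$
Since $\int\rho_t|u_t|^2=2\int\rho(u\cdot\nabla u_t)\cdot u_t$, we have $|\mathcal G-\frac12\mathfrak a(u_t,u_t)|\le Cy$. Gronwall's lemma gives $y\in L^\infty$ and $\sqrt\rho u_{tt}\in L^2L^2$.

By (2.2), $u_t\in L^2H^2$, so $\dot u\in L^2W^{1,q}$. Now (2.9) bounds $\rho$ and $P$ in $W^{2,q}$. Restart the solution near $T^*$, with $g_0=-\sqrt\rho\dot u$. ∎

## 3. Proof of Theorem 1

We choose structural constants $\eta,R,\delta,\varepsilon$ in this order, with $R\ge2$, $\eta,\delta,\varepsilon\in(0,1]$ and $\Gamma\eta\le\nu$. The constant $\eta$ is fixed in Lemma 3.2 in terms of $\Gamma$ and $c_{\mathfrak a}$. In this section $c$ and $C$ do not depend on $R,\delta,\varepsilon$.

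### 3.1. Normalization and bootstrap

Apply the first scaling in (1.3) with $k=R\rho^*$. Then
$$\rho_0\le1/R,\qquad P=\kappa\rho^\gamma,\qquad\bar P\le\kappa/R$$
for some $\kappa>0$. If $N=R^{3/2}\mathcal N$ is small enough, the following hold.

* **(D1)** For every $r>0$ there is $w\in V$ with $\|\sqrt{\rho_0}(u_0-w)\|_2+r\|w\|_{H^1}\le\varepsilon r^{1/2}$.
* **(D2)** $|\{P_0>k\}|\le\varepsilon k^{-3/2}$ for all $k\ge4\bar P$.
* **(D3)** $(1+\bar P^{1/2})E_0\le\varepsilon$.

Only the smallness of $E_0$ needs an argument. The bound on $K(1)$ and (2.5) give $E_0\le C(N+\bar P)$. Also $E_0\le N\bar P^{-1/2}$. Hence $E_0\le CN^{2/3}$.

Put
$$T_0=\min\{1,\eta/\bar P\},\qquad\tau(t)=\min\{t,T_0\},\qquad\sigma=(\rho-1)_+.$$
Let $T^*$ be the maximal existence time. Assume that on $(0,T]$, where $T<T^*$,
$$
\begin{gathered}
\tau^{1/4}(\|u\|_{H^1}+\|\pi\|_2)\le\delta,\qquad \tau^{3/4}\|\sqrt\rho z\|_2\le1,\\
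\tau\|P\|_\infty\le8\nu,\qquad \|\sigma\|_p\le\tau^{3/(2p)}\quad\text{for }p\in\{3,12\Gamma\}.
\end{gathered}\tag{B}
$$
This holds for small $T$, and all these quantities are continuous for $t>0$. We will improve each inequality strictly.

By interpolation, the last bound holds for all $p\in[3,12\Gamma]$. In particular $\|\rho\|_{12\Gamma}\le C$. Also $P+\bar P\le C/\tau$.

### 3.2. Regularity on a time window

With $\tau=\tau(t)$, let $I_t=[t-\tau/2,t]$ and $I_t'=[t-\tau/4,t]$. Define
$$
m(t)^2=\tau^{-1/2}\int_{I_t}\|u\|_{H^1}^2+\tau^{1/2}\sup_{I_t}\|\pi\|_2^2,
$$
$$
\Lambda(t)=\|F\|_\infty+\tau^{-3/4}\|F\|_2+\tau^{-1/2}\|u\|_\infty+\tau^{1/8}\|\rho\dot u\|_4 .
$$
By (B), $m\le C\delta$. By interpolation, $\|F\|_p\le\tau^{3/(2p)}\Lambda$ for $p\ge2$.

**Lemma 3.1.** Under (B), for $0<t\le T$,
$$
\tau^{1/4}(\|u(t)\|_{H^1}+\|\pi(t)\|_2)+\tau^{3/4}\|\sqrt\rho z(t)\|_2+\tau^{3/4}\|z\|_{L^2(I'_t;H^1)}\le Cm(t), \tag{3.1}
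$$
$$
\int_{I_t'}\Lambda\le C\Big(m(t)+\tau^{5/8}\sup_{I_t}\|\pi\|_4\Big)\le Cm(t)^{1/2}. \tag{3.2}
$$

*Proof.* Freeze $\tau=\tau(t)\le1$ and $m=m(t)$. For $s\in I_t$ we have $\tau/2\le\tau(s)\le\tau$. On $I_t$ define
$$
\begin{gathered}
X=\tau^{1/4}(\|u\|_{H^1}+\|\pi\|_2),\qquad Y=\tau^{3/4}\|\sqrt\rho z\|_2,\qquad Z=\tau^{5/4}\|z\|_{H^1},\\
G=\tau^{3/4}\|(F,\omega)\|_{H^1},\qquad U=\tau^{5/8}\|u\|_{W^{1,4}},\qquad\Pi=\tau^{5/8}\|\pi\|_4 .
\end{gathered}
$$
By (B), $X,Y\le C$ and $\Pi^4\le C\tau^{1/2}\|\pi\|_2^2\le C\min(X^2,m^2)$.

*Elliptic bounds.* We have $\rho^2\le\rho+\sigma\rho$ and $\|\sigma\sqrt\rho\|_3\le\|\sigma\|_3+\|\sigma\|_{9/2}^{3/2}\le2\tau^{1/2}$. Therefore
$$
\|\rho z\|_2^2\le\|\sqrt\rho z\|_2^2+\|\sqrt\rho z\|_2\|\sigma\sqrt\rho\|_3\|z\|_6\le C\tau^{-3/2}(Y^2+YZ).
$$
Also $\|\rho|u|^2\|_2\le\|\rho\|_6\|u\|_6^2\le C\tau^{-1/2}X$. Thus (2.1) and $\|f\|_4\le\|f\|_2^{1/4}\|f\|_6^{3/4}$ give
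$$
G\le C\big(X+Y+\sqrt{YZ}\big),\qquad U\le C(X^{1/4}G^{3/4}+\Pi). \tag{3.3}
$$
Consequently,
$$
U^4\le C(X^2+XY+XZ^{3/2}). \tag{3.4}
$$

*Energy bounds.* Let $\chi=\frac12+(s-t)/\tau\in[0,\frac12]$, and let primes denote $d/d\chi$. Put $b=\tau^{1/2}B$. Then $|b|\le CX^2$ and $b\ge cX^2-Cm^2$. In Lemma 2.1 use
$$
\begin{gathered}
\int|Ju|^3\le\|Ju\|_2\|Ju\|_4^2,\qquad \int\rho|u|^4\le\|\rho\|_3\|u\|_6^4,\\
\int\rho|u||z|^2\le\|\sqrt\rho z\|_2\|\rho\|_3^{1/2}\|u\|_6\|z\|_6,\qquad \int\rho|u|^3|z|\le\|\rho\|_3\|u\|_6^3\|z\|_6 .
\end{gathered}
$$
The right sides of (2.6) and (2.7) are then at most $C\tau^{-3/2}(XU^2+X^2)$ and $C\tau^{-5/2}(U^2+X)Z$. Hence
$$
b'+\tfrac12Y^2\le C(U^4+X^2),\qquad (Y^2)'+cZ^2\le C(U^4+X^2).
$$
Together with (3.4), these imply
$$
(\chi^4Y^2+10\chi^3b)'+\chi^3Y^2+c\chi^4Z^2\le CX^2+C\chi^3XY+CX(\chi^4Z^2)^{3/4}.
$$
Absorb the last two terms by Young's inequality and integrate from $\chi=0$. Since $\int X^2d\chi\le Cm^2$,
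$$
\sup_{I_t}(\chi^4Y^2+\chi^3X^2)+\int_0^{1/2}\chi^4Z^2\,d\chi\le Cm^2. \tag{3.5}
$$
This proves (3.1).

*Sup norms.* The inequality $\|f\|_\infty\le C\|f\|_6^{1/3}\|f\|_{W^{1,4}}^{2/3}$ gives $\tau^{1/2}\|u\|_\infty\le C(X+U)$. Writing $\rho=\min(\rho,1)+\sigma$, we obtain
$$
\begin{aligned}
\|\rho\dot u\|_4&\le\|\sqrt\rho z\|_2^{1/4}\|z\|_6^{3/4}+\|\sigma\|_{12}\|z\|_6+C\|\rho\|_{12}\|u\|_6\|u\|_\infty\\
&\le C\tau^{-9/8}(X+Y+Z+U).
\end{aligned}
$$
By (2.1) and (3.3), each of $U$, $G$ and $\tau^{9/8}\|F\|_{W^{1,4}}$ is at most $C(X+Y+Z+\Pi)$. The same interpolation inequality, applied to $F$, now yields $\tau\Lambda\le C(X+Y+Z+\Pi)$. Integrate over $I_t'$, where $\chi\ge\frac14$, and use (3.5). ∎

Covering by consecutive windows gives, for $0<s<t\le T$,
$$
\int_s^t\Lambda\le C\delta^{1/2}\Big(1+\int_s^t\frac{dr}{\tau(r)}\Big). \tag{3.6}
$$
For $t\le\min(T,T_0)$ and $\theta>0$, summing a geometric series gives
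$$
\int_0^ts^\theta\Lambda(s)\,ds\le C_\theta\,\delta^{1/2}t^\theta. \tag{3.7}
$$

### 3.3. Relative energy

Splitting the initial velocity goes back to Calderón [11]. Here we also split the pressure.

**Lemma 3.2.** If $\eta$ is small enough, then (B) implies $m(t)^2\le C\varepsilon$ on $(0,T]$.

*Proof.* For $t>T_0$, the energy identity, (2.5) and (D3) give $m(t)^2\le CT_0^{-1/2}E_0\le C\varepsilon$.

Fix $t\le T_0$ and put $h=4\eta/t\ge4\bar P$. Write $\pi=P^\sharp+\pi^\flat$, where
$$
P^\sharp=(P-h)_+,\qquad\pi^\flat=\min(P,h)-\bar P.
$$
Let $\Phi(\rho)=\rho\int_0^\rho P^\sharp(s)s^{-2}ds$. Then $\frac d{ds}\int\Phi(\rho)=-\int P^\sharp\operatorname{div}u$. As in the proof of (2.5),
$$
(P^\sharp)^2\le2\gamma P\,\Phi,\qquad\Phi\le P\log_+(P/h). \tag{3.8}
$$
Let $w\in V$ be time-independent, with $\|w\|_{H^1}\le t^{-1/4}$. Put $v=u-w$ and $\mathcal E=\int(\frac12\rho|v|^2+\Phi)$. We claim that
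$$
m(t)^2\le Cd,\qquad d:=t^{1/4}\|w\|_{H^1}+t^{-1/2}\mathcal E(0)+t^{1/2}\|\pi^\flat(0)\|_2^2. \tag{3.9}
$$

Testing (2.4) with $v$ gives
$$
\mathcal E'+\mathfrak a(u,u)=\int\pi^\flat\operatorname{div}u+\Big(\mathfrak a(u,w)-\int\pi\operatorname{div}w\Big)-\int\rho(u\cdot\nabla w)\cdot v. \tag{3.10}
$$
Let $\mathcal E^*=\sup_{[0,t]}\mathcal E$ and $D^2=\int_0^t\|u\|_{H^1}^2$. We bound the three terms on the right in $L^1(0,t)$.

For the first, note that $|\pi^\flat|\le h$ and
$$\frac d{ds}\int(\pi^\flat)^2=\int\big(\pi^\flat-2\gamma P\,1_{\{P<h\}}\big)\pi^\flat\operatorname{div}u.$$
Hence, with $C_1$ depending only on $\Gamma$,
$$
\sup_{[0,t]}\|\pi^\flat\|_2\le\|\pi^\flat(0)\|_2+C_1\eta\,t^{-1/2}D. \tag{3.11}
$$
The first term therefore contributes at most $2t^{1/2}\|\pi^\flat(0)\|_2D+2C_1\eta D^2$. We fix $\eta$ so that $8C_1\eta\le c_{\mathfrak a}$.

By (B), the second term contributes at most $Ct^{3/4}\|w\|_{H^1}$.

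For the third, $\rho\le\sqrt\rho+\sigma$ and (B) give
$$\|\rho v\|_2\le\sqrt{2\mathcal E^*}+\|\sigma\|_3\|v\|_6\le\sqrt{2\mathcal E^*}+Ct^{1/4}.$$
By (3.7), $\int_0^t\|u\|_\infty\le Ct^{1/2}$. So this term contributes at most $C\|w\|_{H^1}(t^{1/2}\sqrt{\mathcal E^*}+t^{3/4})$.

Integrating (3.10) and using Young's inequality, we find $\mathcal E^*+D^2\le Cd\,t^{1/2}$. On $I_t$ we have $P\le C/t$, so (3.8) and (3.11) give $\|\pi\|_2^2\le Cd\,t^{-1/2}$ there. This proves (3.9).

Now choose $w$ by (D1) with $r=\sqrt t$. By (3.8) and (D2),
$$
\int\Phi(\rho_0)\le\int_h^\infty\Big(1+\log\frac kh\Big)\varepsilon k^{-3/2}dk\le C\varepsilon h^{-1/2}.
$$
Splitting at $P_0=4\bar P$ and using (2.5), (D2) and (D3),
$$
\|\pi^\flat(0)\|_2^2\le8\Gamma\bar PE_0+\int_0^h2k\cdot\varepsilon k^{-3/2}dk\le C\varepsilon h^{1/2}.
$$
Thus $d\le C\varepsilon$. ∎

### 3.4. The density

**Lemma 3.3.** If $R$ is large and $\delta$ is small, then (B) implies $\tau\|P\|_\infty\le7\nu$ and $\|\sigma\|_p\le\frac12\tau^{3/(2p)}$ for $p\in\{3,12\Gamma\}$.

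*Proof.* Along a particle path on which $P>0$,
$$
\frac d{ds}\frac1P=\frac\gamma\nu\Big(1+\frac{F-\bar P}P\Big). \tag{3.12}
$$
Solve this linear equation on $I_t'$. Using (3.2) and $\bar P\tau\le\eta\le\nu/\Gamma$, we get for small $\delta$
$$
\frac1{P(t)}\ge\frac\tau{4\nu}\exp\Big(-C\delta^{1/2}-\frac14\Big)\ge\frac\tau{7\nu}.
$$

Next let $y=\|\sigma\|_p$, which vanishes near $t=0$. The continuity equation gives
$$\frac d{dt}\int\sigma^p=-\int\big((p-1)\sigma^p+p\sigma^{p-1}\big)\operatorname{div}u.$$
On $\{\rho>1\}$ we have $\nu\operatorname{div}u\ge F+\kappa/2$. Therefore
$$
\nu y'\le(\Lambda-\kappa/3)\,y+\tau^{3/(2p)}\Lambda. \tag{3.13}
$$
For $t\le T_0$ and small $\delta$, (3.6) and (3.7) yield
$$
y(t)\le C\int_0^t(t/s)^{3/(4p)}s^{3/(2p)}\Lambda(s)\,ds\le C\delta^{1/2}t^{3/(2p)}. \tag{3.14}
$$

For $T_0\le s<t\le T$ we claim that
$$
\int_s^t\Lambda\le\zeta\big(1+\kappa(t-s)\big),\qquad\zeta=C(\delta^{1/2}+R^{-1/8}). \tag{3.15}
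$$
If $\kappa T_0\ge\eta$, this follows from (3.6).

Otherwise $\bar PT_0<\eta$, so $T_0=1$ and $\kappa<1$. Conservation of mass gives
$$\int\rho^{4\gamma}\le\Big(\int\rho\Big)^{1/2}\Big(\int\rho^{8\gamma-1}\Big)^{1/2}\le CR^{-1/2},$$
so $\|\pi\|_4\le C\kappa R^{-1/8}$. Testing (2.4) with $u$ gives
$$\frac d{dt}\int\rho|u|^2+c\|u\|_{H^1}^2\le C\|\pi\|_2^2.$$
Moreover $\int\rho|u|^2\le C\|u\|_{H^1}^2$, which is at most $C\delta^2$ at time $\frac12$. Hence $m(t)\le C(\delta e^{-ct}+\kappa R^{-1/8})$ for $t\ge1$. Summing the first inequality of (3.2) over consecutive windows proves (3.15).

Take $\zeta\le1/6$. For $t\ge T_0$, (3.13)–(3.15) give
$$
y(t)\le Cy(T_0)+CT_0^{3/(2p)}\int_{T_0}^te^{-\kappa(t-s)/(6\nu)}\Lambda(s)\,ds\le C\zeta\,T_0^{3/(2p)}.
$$
In the last step we split the integral into intervals of length $1/\kappa$. Choosing $R$ large and $\delta$ small finishes the proof. ∎

**Conclusion of the proof of Theorem 1.** Choose $\varepsilon$ so small that Lemma 3.2 makes the right side of (3.1) at most $\delta/2$. With Lemma 3.3, every inequality in (B) is strictly improved. So (B) holds on $(0,T^*)$. By (B), (3.1) and Lemma 2.2, $T^*=\infty$. Undoing the scaling in (B) gives the stated bounds. ∎

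## 4. Proof of Corollary 2, and less regular data

On $\{P_0>2\bar P\}$, (2.5) gives $P_0-\bar P\le4\gamma H(\rho_0)$. Interpolating between $L^1$ and $L^2$,
$$
\|(P_0-2\bar P)_+\|_{3/2}^3\le CE_0\|P_0\|_2^2. \tag{4.1}
$$

**(a)** Scale so that $\rho^*=1$, and let $S\le1$ be the left side of (a). The choices $w=0$ and $w=u_0$ give $[u_0]^4\le2S$. The kinetic energy $E_{\rm k}$ satisfies $E_{\rm k}\le C\|\nabla u_0\|_2^2$. Hence $E_{\rm k}^2\le CS\le C$, and so $E_{\rm k}\le C\|\nabla u_0\|_2$. By Jensen's inequality and (2.5),
$$\bar P\le C\|P_0\|_2,\qquad E_0\le C(\|\nabla u_0\|_2+\|P_0\|_2).$$
Thus $\bar PE_0^2\le CS$. With (4.1), $\mathcal N\le CS^{1/4}$.

**(b)** For fixed $a$ and $\rho^*$, the last two terms of $\mathcal N$ tend to zero with $E_0$, by (4.1). The spectral truncation $w=1_{[0,r^{-2}]}(\mathcal L)u_0$ gives $[u_0]\le C\|\mathcal L^{1/4}u_0\|_2$.

**(c)** Let $C'$ denote constants that may also depend on $a,\rho^*,s,M$. The map $v\mapsto v-(v\cdot n)n$ is bounded on $L^2$ and from $H^1$ to $V$. Also $u_0\cdot n\in H^s_0=[L^2,H_0^1]_s$. Interpolation gives $K(r)\le C'\min(E_0^{1/2},r^s)$. So $\mathcal N\to0$ as $E_0\to0$.

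For the density bound we use the variables of Section 3. Now $\kappa$, $1/\kappa$ and $1/T_0$ are at most $C'$. For small $t$ we have $\Phi(\rho_0)=0$, so (3.9) gives $m(t)^2\le C't^{(2s-1)/4}$. Combining this with $m^2\le C\varepsilon$ and summing (3.2),
$$
\int_{t_1}^{t_2}\|F\|_\infty\le C'\varepsilon^{1/8}(1+t_2-t_1)\qquad(0\le t_1<t_2). \tag{4.2}
$$
Here $\varepsilon$ may be taken as small as we like by decreasing $E_0$. Along particle paths, $\nu(\log\rho)^{\textstyle\cdot}=-F-\pi$. While $\rho\ge3/(2R)$, we have $\pi\ge\kappa R^{-\Gamma}/2$. For small $\varepsilon$ it follows that $\rho\le\frac3{2R}\exp(C'\varepsilon^{1/8})\le2/R$, which is the claim. ∎

**Proposition 4.1.** Let $0\le\rho_0\in W^{1,q}$ with $3<q<6$, let $u_0\in V$, and suppose $\mathcal N\le\varepsilon_0/4$. No compatibility condition is assumed. Then (1.1) has a global solution which, on every $(0,T)$, satisfies
$$
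\begin{gathered}
\rho\in L^\infty W^{1,q},\qquad u\in L^\infty H^1\cap L^2H^2,\qquad\sqrt\rho\,u_t\in L^2L^2,\\
\sqrt t\,u\in L^\infty H^2\cap L^2W^{2,q},\qquad\sqrt t\,u_t\in L^2H^1 .
\end{gathered}
$$

This is the class used in [3], where uniqueness is stated for $A=0$.

*Proof.* Approximate $\rho_0$ in $W^{1,q}$ by smooth positive functions, and $u_0$ in $V$ by spectral truncations. These data are admissible and eventually satisfy $\mathcal N\le\varepsilon_0$. The following constants depend on $T$ and the data, but not on the approximation.

By (4.2) with $s=1$, the densities are bounded. Put $y=\|\sqrt\rho z\|_2$. Then (2.1) gives $\|u\|_{W^{1,6}}\le C(1+y+\|u\|_{H^1}^2)$, and (2.6) becomes
$$B'+\tfrac14y^2\le C(1+\|u\|_{H^1})^6.$$
This bounds $\|u\|_{H^1}$ for a uniform short time, and Theorem 1 bounds it afterwards. Hence $y\in L^2(0,T)$.

Next, (2.7) gives $(y^2)'+c\|z\|_{H^1}^2\le C(1+y)^3$. Thus $\sqrt t\,y\in L^\infty$ and $\sqrt t\,z\in L^2H^1$. With $\theta=\frac32-\frac3q<1$,
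$$\|\rho\dot u\|_q\le C\big(1+y+y^{1-\theta}\|z\|_{H^1}^\theta\big).$$
The right side is bounded in $L^r(0,T)$ for some $r>1$. So (2.8) with $p=q$ bounds $\rho$ in $W^{1,q}$, and (2.2) gives the remaining bounds. The Aubin–Lions lemma lets us pass to the limit. ∎

## 5. Proof of Theorem 3

The assertions are invariant under the first scaling in (1.3), so we use the variables of Section 3. Here $C'$ and $c'$ may also depend on the original $a,\rho^*,\bar\rho$.

**(i)** We use a Lyapunov functional, as in [12]. Suppose that $\rho\le L\bar\rho$ for $t\ge t_1$. In this paragraph and the next, $c$ and $C$ may depend on $L$. With $\theta=\rho/\bar\rho-1$, the quantities $H$, $\pi\theta$ and $\bar P\theta^2$ are comparable, uniformly in $\gamma$. Let $\phi=\nabla\psi$, where $\Delta\psi=\theta$ and $\partial_n\psi=0$. Then
$$\phi\in V,\qquad\|\phi\|_{H^1}\le C\|\theta\|_2\le C,\qquad\|\phi_t\|_2\le\|\rho u\|_2/\bar\rho.$$

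Put $\alpha_0=(\bar P^{-1}+\bar\rho)^{-1}$ and $Q=\int\rho u\cdot\phi$. By (2.4),
$$
Q'=\int\pi\theta-\mathfrak a(u,\phi)+\int\rho u\cdot(\phi_t+u\cdot\nabla\phi)\ge c\int H-\frac C{\alpha_0}\|u\|_{H^1}^2 .
$$
Also $|Q|\le C(\bar\rho/\bar P)^{1/2}E\le CE/\alpha_0$ and $\alpha_0\int\rho|u|^2\le C\|u\|_{H^1}^2$. For small $c_1$, the functional $E-c_1\alpha_0Q$ is therefore comparable to $E$, and its derivative is at most $-c\alpha_0E$. Hence
$$
E(t)\le C_LE(t_1)\,e^{-c_L\alpha_0(t-t_1)}. \tag{5.1}
$$

By (B), this applies with $t_1=T_0$ and $L=C'$. For $t\ge2T_0$, the energy identity and (2.5) give $m(t)^2\le C'E(t-T_0/2)$. So (3.2) gives $\int_t^\infty\|F\|_\infty\le C'e^{-c't}$.

Solving (3.12) on $[t/2,t]$ now gives $1/P\ge(1-C'e^{-c't})/\bar P$. Thus $\rho\le2\bar\rho$ for $t\ge C'$. Apply (5.1) again with $L=2$, for which $c_L$ is structural.

Using (3.1), (3.2), (2.1) and $\|\pi\|_6\le C'\|\pi\|_2^{1/3}$, we obtain (i), and also
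$$
\int_t^\infty\|F\|_\infty\le C'e^{-\alpha t}\qquad(t\ge T_0). \tag{5.2}
$$
Here $\alpha=c_0\alpha_0$, and we take $c_0$ small enough that $\alpha\le\beta/2$.

**(ii)** Constants may now depend on the solution. For a classical solution, $m(t)+t^{5/8}\sup_{I_t}\|\pi\|_4=O(t^{1/4})$ as $t\to0$. By (3.2), $\|F\|_\infty$ and $\|\rho\dot u\|_4$ are integrable near $0$. By (2.2), so is $\|u\|_{W^{2,4}}$. Hence $u$ has a $C^1$ flow $\Psi(t,x)$ starting at time $0$.

Let $\mathcal J=\det\nabla\Psi$, and evaluate $\rho$ and $F$ along the flow. Since $\rho\mathcal J=\rho_0$,
$$
\partial_t\mathcal J^\gamma=\frac\gamma\nu\big(P_0+(F-\bar P)\mathcal J^\gamma\big).
$$
This linear equation holds in the vacuum as well. Let $j(x)=\exp(\nu^{-1}\int_0^\infty F\,ds)$, which is bounded above and away from zero. Solving the equation and using (5.2), we find, uniformly in $x$,
$$
\mathcal J^\gamma=\big(1+O(e^{-\alpha t})\big)\big[(je^{-\beta t})^\gamma+(\rho_0/\bar\rho)^\gamma\big].
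$$
Put $\xi=\rho_0e^{\beta t}/(\bar\rho j)$ and $\langle\xi\rangle=(1+\xi^\gamma)^{1/\gamma}$. Then
$$
\mathcal J=\big(1+O(e^{-\alpha t})\big)\,je^{-\beta t}\langle\xi\rangle,\qquad \frac\rho{\bar\rho}=\frac\xi{\langle\xi\rangle}+O(e^{-\alpha t}). \tag{5.3}
$$
Integrating $\mathcal J$ over $\{\rho_0=0\}$ gives $v_\infty=\int_{\{\rho_0=0\}}j$.

For $r>1$ we have $(1-\xi/\langle\xi\rangle)^r\langle\xi\rangle\le\langle\xi\rangle^{1-r}\le1$, and the left side tends to $1_{\{\rho_0=0\}}$. By dominated convergence,
$$e^{\beta t}\int\big(1-\xi/\langle\xi\rangle\big)^r\mathcal J\,dx\to v_\infty.$$
When $r>\beta/\alpha$, the error $O(e^{-\alpha t})$ in (5.3) is $o(e^{-\beta t/r})$. This proves (ii).

**(iii)** For large $t$, (5.3) shows that $\rho\le\bar\rho/2$ forces $\xi\le2$. Hence $|\{\rho(t)\le\bar\rho/2\}|\le Ce^{-\beta t}$. On the other hand, $\rho(t)$ vanishes at some $x_t\in\overline\Omega$, and Morrey's inequality gives $\rho(t,x)\le C\|\nabla\rho\|_r|x-x_t|^{1-3/r}$. So the same set has measure at least $c\min\{1,\|\nabla\rho\|_r^{-3/(1-3/r)}\}$. Comparing the two bounds proves (iii). ∎

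## 6. Proof of Theorem 4

Choose $0\le\psi\in C_c^\infty(\frac12,1)$ with $\int\psi=1$. Set
$$
f_k(x)=2^k\psi(2^k|x|)\frac x{|x|},\qquad u_0^N=-N^{-2/3}\sum_{k=1}^Nf_k .
$$
For $i\le k$,
$$|(\mathcal L^{1/2}f_i,f_k)|\le C\|f_i\|_{H^1}\|f_k\|_2\le C2^{-(k-i)/2}.$$
Hence $\|\mathcal L^{1/4}u_0^N\|_2^2\le CN^{-1/3}$, and $E_0\to0$. For large $N$, Corollary 2(b) and Theorem 1 give a global solution.

By uniqueness it is radial: $u=v(t,r)x/r$ with $r=|x|$ and $v(t,0)=0$. The momentum equation becomes
$$F_r=(\rho v)_t+r^{-2}(r^2\rho v^2)_r.$$
Multiply by $1-r^3$ and integrate over $(0,1)$. With $\mathcal I=\int_0^1(1-r^3)\rho v\,dr$, we get
$$
-F(t,0)+\frac1{|\Omega|}\int F=\mathcal I'+\int_0^1\Big(\frac2r+r^2\Big)\rho v^2\,dr\ge\mathcal I' .
$$
By Jensen's inequality, $\int F=-\int\pi\le0$. Therefore
$$
\nu\frac d{dt}\log\rho(t,0)=-F(t,0)-\pi(t,0)\ge\mathcal I'-P(t,0).
$$
We have $-\mathcal I(0)\ge\frac78N^{1/3}$. By Theorems 1 and 3(i), $|\mathcal I(1)|\le\|\rho(1)\|_\infty\|u(1)\|_\infty\le C'$, with $C'$ independent of $N$. Consequently,
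$$
\nu\log\rho(1,0)+\int_0^1P(t,0)\,dt\ge\tfrac78N^{1/3}-C'.
$$
Thus $\sup_{0\le t\le1}\rho^N(t,0)\to\infty$. ∎

For these data $E_0\|\nabla u_0^N\|_2^2\to\infty$, and $\|u_0^N\|_{H^s}\to\infty$ for every $s>1/2$. Since $\rho\le2\rho^*$ fails, for large $N$ they lie outside the results of [1–3] with $\rho^*=1$, or with any other fixed $\rho^*$. They also violate (1.2).
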